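\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fld}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NK}{[n]^{(k)}}
\newcommand{\bY}{\mathbf{Y}}
\let\eps\varepsilon
\let\emptyset\varnothing

\begin{document}

\title{Symmetric intersecting families near the threshold of existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

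\begin{abstract}
Babai asked for the largest size $s(n,k)$ of an intersecting family of $k$-element subsets of an $n$-element set whose automorphism group is transitive. It is known that $s(n,k)=0$ when $1<k\le\sqrt n$. We determine $\log s(n,k)$ asymptotically in the range that begins at this threshold: if $k/\sqrt n$ tends to a constant greater than $1$, then
\[s(n,k)=n^{(1/2+o(1))\sqrt{k^2-n}}.\]
No arithmetic condition on $n$ is needed, and the same formula holds for regular families. We also extend the result to $t$-intersecting families and to $k=o(\sqrt{n\log n})$.
\end{abstract}
\maketitle

\section{Introduction}

We call a family of sets \emph{$t$-intersecting} if every two of its members, distinct or not, have at least $t$ common elements, and \emph{intersecting} if this holds with $t=1$. Write $[n]=\{1,\dots,n\}$, and write $\NK$ for the collection of its $k$-element subsets. The study of intersecting families goes back to the following theorem of Erd\H{o}s, Ko and Rado~\cite{EKR}.

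\begin{theorem}
If $k\le n/2$, then an intersecting family $\A\subset\NK$ has at most $\binom{n-1}{k-1}$ members.
\end{theorem}

This bound is attained by the sets through a fixed point. One may ask how much is lost when no point is allowed to be special. A family $\A\subset\NK$ is \emph{symmetric} if the permutations of $[n]$ that preserve $\A$ act transitively on $[n]$. It is \emph{regular} if all points of $[n]$ lie in equally many members of $\A$. Symmetric families are regular. Let $s_t(n,k)$ be the largest size of a symmetric $t$-intersecting subfamily of $\NK$, and put $s(n,k)=s_1(n,k)$. The next problem is due to Babai; see~\cite{EKN}.

\begin{problem}\label{babai}
How large is $s(n,k)$?
\end{problem}

Ellis, Kalai and Narayanan~\cite{EKN} used sharp thresholds to bound $s(n,k)$ when $k$ is proportional to $n$, and asked for better estimates when $k=o(n)$. Kupavskii and Zakharov~\cite{KZ} showed that a regular intersecting family has density at most $\exp(-\Omega(n/k))$ in $\NK$, provided $k$ is at most a small multiple of $n/\log n$. Keller, Lifshitz and Marcus~\cite{KLM} extended this bound to larger $k$ and to weaker notions of symmetry. Earlier work on regular families may be found in~\cite{CFK,IK}.

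Our subject is the range in which $k$ has order $\sqrt n$, where symmetric intersecting families first appear. An averaging argument gives $s(n,k)=0$ for $1<k\le\sqrt n$, while $s(n,k)>0$ for $k\ge1.1527\sqrt n$ and large $n$; see~\cite{EKN}. In this range $\log\binom nk$ has order $\sqrt n\log n$, so the upper bounds above do not separate $\log s(n,k)$ from $\log\binom nk$ to first order. On the other side, the families defined by long runs in~\cite{EKN} are empty until $k$ reaches about $2\sqrt n$. We solve Problem~\ref{babai} on the logarithmic scale in this range.

\begin{theorem}\label{thm:window}
If $k=(c+o(1))\sqrt n$ for a constant $c>1$, then
\[\log s(n,k)=\left(\frac{\sqrt{c^2-1}}2+o(1)\right)\sqrt n\log n.\]
\end{theorem}

The formula has a simple interpretation. Suppose that each member of our family consists of a `kernel' of $w$ points, chosen from a short list, together with $k-w$ `free' points, each of which has about $\sqrt n$ possible positions. The free parts of two members cannot be relied upon to meet. On average, two members have $(w^2+2w(k-w))/n$ other common points, so this quantity must be at least $1$. In other words, $k-w\le\sqrt{k^2-n}$. We show that no family beats this estimate, and that it is attained for every large $n$.

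Theorem~\ref{thm:window} is a case of the following result. For $k\ge\sqrt{tn}$, let
\[w=w_t(n,k)=k-\sqrt{k^2-tn}.\]

\begin{theorem}\label{thm:main}
Fix $t\in\N$ and $\eps>0$. If $k\ge(1+\eps)\sqrt{tn}$ and $k=o(\sqrt{n\log n})$, then
\[s_t(n,k)=n^{-(1/2+o(1))w}\binom nk.\]
The same formula holds for the largest regular $t$-intersecting subfamily of $\NK$.
\end{theorem}

The upper bound comes from the next theorem, whose proof uses the spread approximation method of Kupavskii and Zakharov~\cite{KZ}.

\begin{theorem}\label{thm:upper}
There is an absolute constant $K$ with the following property. If $n\ge3$ and $\sqrt{tn}\le k\le n/(K\log^3n)$, then every regular $t$-intersecting family $\A\subset\NK$ satisfies
\[|\A|\le e\left(\frac{Kk\log^3n}{n}\right)^{(1-1/\log n)w}\binom nk.\]
\end{theorem}

Most of the work goes into the lower bound. When $n$ is prime, every transitive group of degree $n$ contains an $n$-cycle, so a construction that works for all $n$ has to take place in $\Z_n$.

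\begin{theorem}\label{thm:lower}
Fix $t\in\N$, $c>\sqrt t$ and $\eps>0$. For all large $n$, there is a family $\X$ of subsets of $\Z_n$, each of size at most $(c+\eps)\sqrt n$, such that
\[\log|\X|\ge\left(\frac{\sqrt{c^2-t}}2-\eps\right)\sqrt n\log n\]
and $|X\cap(X'+x)|\ge t$ for all $X,X'\in\X$ and all $x\in\Z_n$.
\end{theorem}

Theorem~\ref{thm:lower} also locates the threshold of existence. A nonempty regular $t$-intersecting family has $k^2/n\ge t$, since $k^2/n$ is the mean size of the intersection of two independent random members. Letting $c$ tend to $\sqrt t$, we obtain the following.

\begin{corollary}
For fixed $t$, the least $k$ with $s_t(n,k)>0$ is $(1+o(1))\sqrt{tn}$. The same is true of the least size of a set in $\Z_n$ that represents every element as a difference in at least $t$ ways.
\end{corollary}

The case $t=1$ of these two statements was asked about in~\cite{EKN} and~\cite{BG}. The general upper bounds in those papers come from the difference bases for intervals of R\'edei and R\'enyi~\cite{RR}, Leech~\cite{Leech} and Golay~\cite{Golay}.

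We prove Theorem~\ref{thm:upper} in Section~\ref{s:upper}. In Section~\ref{s:product}, we build the two parts of our construction, in groups of our own choosing. In Section~\ref{s:cyclic}, we move the construction into $\Z_n$ and prove Theorems~\ref{thm:lower}, \ref{thm:main} and~\ref{thm:window}. Section~\ref{s:conc} lists some questions that remain. Logarithms are natural, and $[x,y)$ denotes the set of \emph{integers} $z$ with $x\le z<y$.

\section{Upper bounds}\label{s:upper}

A nonempty family $\G$ is \emph{$r$-spread} if each set $T$ is contained in at most $r^{-|T|}|\G|$ of its members. We need the spread lemma of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ}, in the form that follows from the work of Frankston, Kahn, Narayanan and Park~\cite{FKNP}; see also~\cite{KZ}.

\begin{theorem}\label{thm:spread}
There is an absolute constant $K\ge1$ such that the following holds for all $k\ge2$. If $\G$ is a $(K\log k)$-spread family of subsets of $[n]$ of size at most $k$, then a uniformly random subset of $[n]$ contains a member of $\G$ with probability greater than $1/2$.
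\end{theorem}

Applying this to a random set and to its complement, we see that any two such families $\G$ and $\G'$ have disjoint members $G\in\G$ and $G'\in\G'$.

The plan is to split each member of $\A$ into a kernel and a spread remainder. Regularity fixes the mean intersection size of two members, and almost $t$ of this is accounted for by the kernels. This limits the overlap of the remainders, and hence their size.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $K$ from Theorem~\ref{thm:spread}, and put $\delta=1/\log^2n$ and $r=K\log^3n$. Then $\delta r\ge K\log k$ and $rk\le n$. We may assume that $\A$ is nonempty.

Let $\A_1=\A$. As long as $\A_i$ is nonempty, choose a set $S_i$ that is maximal under inclusion subject to the family $\B_i=\{x\in\A_i:S_i\subset x\}$ satisfying
\begin{equation}\label{eq:peel}
|\B_i|\ge r^{-|S_i|}|\A_i|,
\end{equation}
and put $\A_{i+1}=\A_i\setminus\B_i$. The empty set satisfies~\eqref{eq:peel}, so such a choice exists, and the families $\B_i$ partition $\A$. For $x\in\B_i$, write $i(x)=i$ and $R_x=x\setminus S_i$. The maximality of $S_i$ implies that $\{R_x:x\in\B_i\}$ is $r$-spread.

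\begin{claim}\label{cl:pair}
For any $i$ and $j$, if $x\in\B_i$ and $y\in\B_j$ are independent and uniformly random, then
\[\E\bigl[|x\cap y|-|R_x\cap R_y|\bigr]\ge(1-\delta)t.\]
\end{claim}
\begin{proof}
The quantity in the expectation equals $|S_i\cap S_j|+|R_x\cap S_j|+|S_i\cap R_y|$. Let $u$ be the least integer for which $|R_x\cap S_j|\le u$ has probability greater than $\delta$. Then $\E|R_x\cap S_j|\ge(1-\delta)u$. Define $v$ in the same way from $|S_i\cap R_y|$.

A subfamily containing more than a $\delta$ proportion of an $r$-spread family is $\delta r$-spread. By Theorem~\ref{thm:spread}, there are therefore $x\in\B_i$ and $y\in\B_j$ with
\[|R_x\cap S_j|\le u,\qquad|S_i\cap R_y|\le v,\qquad R_x\cap R_y=\emptyset.\]
Since $|x\cap y|\ge t$, we get $|S_i\cap S_j|+u+v\ge t$, and the claim follows.
\end{proof}

Now let $x$ and $y$ be independent uniformly random members of $\A$. Regularity gives $\E|x\cap y|=k^2/n$, and the Cauchy--Schwarz inequality gives
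\[\E|R_x\cap R_y|=\sum_{z\in[n]}\mathbb P(z\in R_x)^2\ge\frac{(\E|R_x|)^2}n.\]
By Claim~\ref{cl:pair}, we have $(\E|R_x|)^2\le k^2-(1-\delta)tn$. Hence
\begin{equation}\label{eq:kernel}
\E|S_{i(x)}|\ge\frac{(1-\delta)tn}{k+\sqrt{k^2-tn+\delta tn}}\ge\frac{1-\delta}{1+\sqrt\delta}\cdot\frac{tn}{k+\sqrt{k^2-tn}}=(1-\sqrt\delta)w,
\end{equation}
where the second inequality uses $\sqrt{\delta tn}\le\sqrt\delta\,k$.

It remains to turn this into a bound on $|\A|$. From~\eqref{eq:peel}, we have
\[|\A_i|\le r^{|S_i|}\binom{n-|S_i|}{k-|S_i|}\le\left(\frac{rk}n\right)^{|S_i|}\binom nk.\]
List the members of $\A$ in the order in which they were removed. If $x$ is the $j$th from the end, then $|\A_{i(x)}|\ge j$. Thus
\[\log|\A|-1\le\frac{\log(|\A|!)}{|\A|}\le\E\log|\A_{i(x)}|\le\log\binom nk-\E|S_{i(x)}|\cdot\log\frac n{rk}.\]
The theorem now follows from~\eqref{eq:kernel}.
\end{proof}

\section{Lower bounds in product groups}\label{s:product}

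To match Theorem~\ref{thm:upper}, we need a kernel and a free part such that the kernel--kernel and kernel--free differences cover the group with almost no waste. The free--free differences are of no use, so it does not suffice to split a perfect difference set in two. We first solve this covering problem in a group of bounded order. We then show how a large plane supplies the freedom.

We shall use Singer's theorem~\cite{Singer}: for infinitely many $m$, there is a set of $m$ elements of $\Z_N$, where $N=m^2-m+1$, that represents each nonzero element exactly once as a difference.

\begin{lemma}\label{l:design}
Let $t\in\N$, let $a,b>0$ satisfy $a^2+2ab=t$, and let $\eps>0$. There are a group $\Gamma=\Z_N\times\Z_p^D$ with $N\ge\eps^{-2}$ and disjoint sets $E,F\subset\Gamma$ with $|E|\ge2$ such that
\[|E|\le(1+\eps)a\sqrt{|\Gamma|},\qquad b\sqrt{|\Gamma|}\le|F|\le(1+\eps)b\sqrt{|\Gamma|},\]
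and the following holds. Every element of $\Gamma$ with nonzero first coordinate can be written in at least $t$ ways as $\gamma-\gamma'$, where $\gamma,\gamma'\in E\cup F$ are not both in $F$.
\end{lemma}

The idea is to divide the points into $m$ classes and to separate the pairs of classes with a Singer set. Each pair of classes is then given a linear functional of its own, along which the covering problem is one-dimensional.

\begin{proof}
Take a Singer set $\{d_1,\dots,d_m\}\subset\Z_N$ with $m$ large, and then a prime $p$ that is large in terms of $m$, $a$, $b$ and $\eps$. Let $\Pol_j$ be the space of polynomials over $\Fld_p$ of degree at most $j$, and let $V\cong\Z_p^{2m+1}$ be the dual space of $\Pol_{2m}$. We take $\Gamma=\Z_N\times V$.

For $\alpha\in[m]$, let $f_\alpha=(X-\alpha)^m$. These polynomials are pairwise coprime. They are also linearly independent, by a Vandermonde determinant, since no $\binom mj$ with $0\le j\le m$ is divisible by $p$. For a linear functional $\psi$ on $\Pol_m$, define
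\[U(\alpha,\psi)=\{\lambda\in V:\lambda(f_\alpha g)=\psi(g)\text{ for all }g\in\Pol_m\}.\]
This is a coset of the annihilator of $f_\alpha\Pol_m$, so it has $p^m$ elements. We claim that for $\alpha\ne\beta$,
\begin{equation}\label{eq:hyperplane}
U(\alpha,\psi)-U(\beta,\psi')=\{\lambda\in V:\lambda(f_\alpha f_\beta)=\psi(f_\beta)-\psi'(f_\alpha)\}.
\end{equation}
The left side is clearly contained in the right side, which has $p^{2m}$ elements. The spaces $f_\alpha\Pol_m$ and $f_\beta\Pol_m$ meet only in the span of $f_\alpha f_\beta$, so their sum is $\Pol_{2m}$ and their annihilators meet trivially. Hence the left side also has $p^{2m}$ elements, proving~\eqref{eq:hyperplane}.

Put $u=\lceil a\sqrt p\rceil$ and $v=\lceil b\sqrt p\rceil$, so that $u^2+2uv\ge tp$ and $u+v\le p$. For $j\in[0,u+v)$, define
\[\tau(j)=\begin{cases}(u+v)j&\text{if }j<u,\\u(u+v)+u(j-u)&\text{if }j\ge u.\end{cases}\]
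As $(i,j)$ runs over the pairs in $[0,u+v)^2$ with $\min(i,j)<u$, the sum $i+\tau(j)$ takes each value in $[0,u^2+2uv)$ once. It therefore takes each value modulo $p$ at least $t$ times.

By linear independence, for each $\alpha\in[m]$ and $i\in[0,u+v)$ we may choose a functional $\psi_{\alpha,i}$ with
\[\psi_{\alpha,i}(f_\beta)=\begin{cases}i&\text{if }\beta\ge\alpha,\\-\tau(i)&\text{if }\beta<\alpha.\end{cases}\]
The sets $U_{\alpha,i}=\{d_\alpha\}\times U(\alpha,\psi_{\alpha,i})$ are pairwise disjoint, because $\psi_{\alpha,i}(f_\alpha)=i$. Let $E$ be the union of those with $i<u$, and let $F$ be the union of the others. Then $|E|=mup^m$ and $|F|=mvp^m$. Since $\sqrt{|\Gamma|}=\sqrt{Np}\,p^m$ and $\sqrt N\le m\le\sqrt N+1$, these sizes are as required.

Finally, consider $(z,\lambda)\in\Gamma$ with $z\ne0$, and write $z=d_\alpha-d_\beta$. Negating the element if necessary, we may assume that $\alpha<\beta$. By~\eqref{eq:hyperplane}, we have $(z,\lambda)\in U_{\alpha,i}-U_{\beta,j}$ whenever $\lambda(f_\alpha f_\beta)\equiv i+\tau(j)\pmod p$. This holds for at least $t$ pairs $(i,j)$ with $\min(i,j)<u$.
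\end{proof}

We shall replace the points of $E$ by lines with distinct directions in a plane, and the points of $F$ by sets that meet every line in each of these directions. A similar use of lines in distinct directions appears in Davydov's constructions of covering codes~\cite{Dav}. To count the replacements for the points of $F$, we use Pippenger's version of the Frankl--R\"odl theorem; see~\cite{FR} and~\cite[Theorem~4.7.1]{AS}.

\begin{theorem}\label{thm:pip}
For every $M\ge2$ and $\eps>0$, there are $\zeta>0$ and $D_0$ with the following property. Suppose that an $M$-uniform hypergraph has $\nu$ vertices, that all its degrees lie between $(1-\zeta)D$ and $(1+\zeta)D$ for some $D_0\le D\le\nu$, and that any two vertices lie in fewer than $\zeta D$ common edges. Then its vertices can be covered by at most $(1+\eps)\nu/M$ edges.
\end{theorem}

It will be important later that the replacement sets lie in a small corner of the plane. We identify $\Z_q$ with $[0,q)$.

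\begin{lemma}\label{l:plane}
Fix $M\ge2$ and $0<\eps,\eta<1/2$. For every large prime $q$, there are subgroups $\Lambda_1,\dots,\Lambda_M$ of $\Z_q^2$ of order $q$, with $\Lambda_i-\Lambda_j=\Z_q^2$ for $i\ne j$, and a family $\Y$ of at least $q^{(1-\eps)q}$ subsets of $[0,\eta q)^2$ such that
\[|Y|\le(1+\eps)q\quad\text{and}\quad Y-\Lambda_j=\Z_q^2\qquad\text{for all }Y\in\Y\text{ and }j\in[M].\]
\end{lemma}
\begin{proof}
Let $\Lambda_j$ be the line through the origin with slope $\theta_j=j\lfloor\sqrt q\rfloor$. These slopes are distinct modulo $q$, so $\Lambda_i-\Lambda_j=\Z_q^2$ for $i\ne j$. Form an $M$-uniform hypergraph whose vertices are the $Mq$ cosets of these lines. Each point of $[0,\eta q)^2$ gives an edge, consisting of the cosets through that point. Two vertices lie in at most one common edge.

The degree of the coset $y=\theta_jx+y_0$ is the number of $x\in[0,\eta q)$ for which $\theta_jx+y_0$ has residue in $[0,\eta q)$. This progression passes through $\eta\theta_j+O(1)$ complete periods of length $q$, each contributing $\eta q/\theta_j+O(1)$ terms, and at most two incomplete periods. So every degree is $\eta^2q+O(\sqrt q)$.

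Let $\Y$ be the family of all subsets of $[0,\eta q)^2$ of size at most $(1+\eps)q$ that meet every coset. Retain each point independently with probability $\rho=q^{-1+\eps/2}$. By the Chernoff bound, with probability at least $1/2$ all the degrees become $(1+o(1))\eta^2q^{\eps/2}$. In that case, Theorem~\ref{thm:pip} shows that some member of $\Y$ is retained in full. Each member of $\Y$ has at least $q$ points, so $|\Y|\rho^q\ge1/2$, and the lemma follows.
\end{proof}

\section{Lower bounds in cyclic groups}\label{s:cyclic}

We would like to use the coordinates of $\Z_q^2\times\Gamma$ as the digits of an integer. The obstacle is that subtraction produces carries, and these depend on the points being subtracted and not only on their difference. We deal with this by following each digit with an extra digit whose outgoing carry is almost always independent of its incoming carry.

Let $B\subset[0,L)$. A \emph{carry function} for $(B,L)$ is a map $\kappa\colon\{0,1,\dots,L\}\to\{0,1\}$ such that
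\[x-\kappa(x)L\in B-B\qquad\text{for all }x\in\{0,1,\dots,L\},\]
where the differences are taken in $\Z$. Necessarily $\kappa(0)=0$, $\kappa(L)=1$ and $|B|\ge\sqrt L$. We call $x\in[0,L)$ a \emph{break} if $\kappa(x)\ne\kappa(x+1)$.

The sets in the next lemma are products of Singer sets in a positional number system. Products of this kind go back to R\'edei and R\'enyi~\cite{RR}. What we need from them is that the number of breaks is multiplicative.

\begin{lemma}\label{l:carry}
For every $\beta>0$, there are $L\in\N$ and $B\subset[0,L)$ with $|B|\le(1+\beta)\sqrt L$ such that $(B,L)$ has a carry function with at most $\beta L$ breaks.
\end{lemma}
\begin{proof}
Take a Singer set of size $m$ in $\Z_N$. For each $x\in\{0,\dots,N\}$, fix elements $a_x,b_x$ of this set with $a_x-b_x\equiv x\pmod N$. Translate the set by a uniformly random $z\in\Z_N$, and let $B_0\subset[0,N)$ consist of the resulting least residues. Put $\kappa(x)=1$ if the least residue of $b_x+z$ is at least $N-x$, and $\kappa(x)=0$ otherwise. Then $\kappa$ is a carry function for $(B_0,N)$, and $\kappa(x)=1$ with probability $x/N$. The expected number of breaks is therefore at most
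\[\sum_{x=0}^{N-1}\frac{\min(2x+1,\,2N-2x-1)}N\le\frac{N^2+1}{2N}\le\frac{2N}3.\]
Fix a translate with at most $2N/3$ breaks.

Next, suppose that $(B_1,L_1)$ and $(B_2,L_2)$ have carry functions $\kappa_1$ and $\kappa_2$. For $x=x_1+L_1x_2$ with $0\le x_1\le L_1$ and $0\le x_2<L_2$, define
\[\kappa(x)=\kappa_2(x_2+\kappa_1(x_1)).\]
This is unambiguous because $\kappa_1(0)=0$ and $\kappa_1(L_1)=1$. The identity
\[x-\kappa(x)L_1L_2=\bigl(x_1-\kappa_1(x_1)L_1\bigr)+L_1\bigl(x_2+\kappa_1(x_1)-\kappa(x)L_2\bigr)\]
shows that $\kappa$ is a carry function for $(B_1+L_1B_2,L_1L_2)$. Moreover, when $x_1<L_1$, the integer $x$ is a break of $\kappa$ if and only if $x_1$ is a break of $\kappa_1$ and $x_2$ is a break of $\kappa_2$.

The product of $J$ copies of $(B_0,N)$ thus has $L=N^J$, $|B|=m^J$ and at most $(2/3)^JL$ breaks. Choose $J$ with $(2/3)^J\le\beta$, and then $m$ so large that $(m/\sqrt N)^J\le1+\beta$.
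\end{proof}

Our main construction will miss some differences. These will be described by conditions on single digits, which makes them cheap to cover separately. A \emph{block} is a set of integers of the form $Z+[0,u)+h\cdot[0,v)$, where $Z$ is finite and nonempty and $u,v,h\in\N$. We call $Z$ its \emph{base} and $|Z|uv$ its \emph{volume}.

\begin{lemma}\label{l:patch}
A block with base $Z$ and volume $\sigma$ is contained in $C-C$ for some $C\subset\Z$ with $|C|\le4\sqrt\sigma+2|Z|$.
\end{lemma}
\begin{proof}
Let $\theta=\min(uv,\sqrt\sigma)$. If $\theta\le u$, put $j=\lceil\theta\rceil$ and
\[C_1=[0,j),\qquad C_2=j\cdot[0,u/j)+h\cdot[0,v).\]
If $\theta>u$, put $j=\lceil\theta/u\rceil\le v$ and
\[C_1=[0,u)+h\cdot[0,j),\qquad C_2=hj\cdot[0,v/j).\]
In both cases, $C_1+C_2\supset[0,u)+h\cdot[0,v)$, with $|C_1|\le2\theta$ and $|C_2|\le2uv/\theta$. Take $C=C_1\cup(-Z-C_2)$.
\end{proof}

We can now assemble the construction.

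\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $b=\sqrt{c^2-t}$ and $a=c-b$, so that $a^2+2ab=t$. We may assume that $\eps$ is small, and it suffices to prove the theorem with $O(\eps)$ in place of $\eps$. Constants implicit in $O(\cdot)$ depend only on $c$ and $t$.

Take $\Gamma=\Z_N\times\Z_p^D$, $E$ and $F$ from Lemma~\ref{l:design}, and put $d=D+3$. Take $B$, $L$ and $\kappa$ from Lemma~\ref{l:carry} with $\beta=\eps^2/d^2$, so that
\[L^{d/2}\le|B|^d\le(1+\eps)L^{d/2}.\]
None of these objects depends on $n$. Let $q$ be the largest prime for which
\[P=q^2|\Gamma|L^d\]
is at most $n$. By the prime number theorem, $\Delta=n-P$ is $o(n)$. Apply Lemma~\ref{l:plane} with $M=|E|$ and $\eta=\eps^2$ to obtain a family $\Y$ and lines $\Lambda_\gamma$, which we index by the elements $\gamma\in E$.

Let $(N_1,\dots,N_d)=(q,q,N,p,\dots,p)$. Using least residues, identify $\Z_q^2\times\Gamma$ with $\Omega=\prod_i[0,N_i)$. Put $P_0=1$ and $P_i=N_iLP_{i-1}$, so that $P_d=P$. The map
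\[\iota(\omega,\phi)=\sum_{i=1}^d(\omega_i+N_i\phi_i)P_{i-1}\]
is a bijection from $\Omega\times[0,L)^d$ to $[0,P)$. Our kernel is
\[S=\{\iota((\pi,\gamma),\phi):\gamma\in E,\ \phi\in B^d,\ \pi\in\Lambda_\gamma\}.\]
For each array $\bY=(Y_{\gamma,\phi})$ of members of $\Y$, indexed by $F\times B^d$, we have a free part
\[T(\bY)=\{\iota((\pi,\gamma),\phi):\gamma\in F,\ \phi\in B^d,\ \pi\in Y_{\gamma,\phi}\}.\]

For $y\in[0,P)$, write $y=\iota((y_1,\dots,y_d),(z_1,\dots,z_d))$. We call $y$ \emph{good} if
\begin{enumerate}
\item none of $z_1,\dots,z_d$ is a break,
\item $\eta q\le y_i\le(1-\eta)q-1$ for $i=1,2$, and
\item $y_3\notin\{0,N-1\}$.
\end{enumerate}
Put $y_1^*=y_1$, put $y_i^*=y_i+\kappa(z_{i-1})$ for $i\ge2$, and let $\hat y=y-\kappa(z_d)P$.

\begin{claim}\label{cl:digits}
Let $y$ be good, and let $\xi\in\Z^d$ satisfy $|\xi_i|<N_i$ and $\xi_i\equiv y_i^*\pmod{N_i}$ for all $i$. There are $\phi,\phi'\in B^d$ such that $\iota(\omega,\phi)-\iota(\omega',\phi')=\hat y$ for all $\omega,\omega'\in\Omega$ with $\omega-\omega'=\xi$ in $\Z^d$.
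\end{claim}
\begin{proof}
As $0\le y_i^*\le N_i$, we have $\xi_i=y_i^*-c_iN_i$ with $c_i\in\{0,1\}$. Since $z_i$ is not a break, $\kappa(z_i+c_i)=\kappa(z_i)$. We may therefore choose $\phi_i,\phi_i'\in B$ with $\phi_i-\phi_i'=z_i+c_i-\kappa(z_i)L$. Then
\[\bigl(\xi_i+N_i(\phi_i-\phi_i')\bigr)P_{i-1}=(y_i+N_iz_i)P_{i-1}+\kappa(z_{i-1})P_{i-1}-\kappa(z_i)P_i,\]
where $\kappa(z_0)$ is read as $0$. The sum of the right sides over $i$ is $\hat y$.
\end{proof}

The next claim is where we use the fact that the members of $\Y$ lie in a corner. This lets us determine the carries, and hence $\phi$ and $\phi'$, before we look at the arrays.

\begin{claim}\label{cl:good}
For every good $y$ and all arrays $\bY$ and $\bY'$, the integer $\hat y$ has at least $t$ representations as $x-x'$ with $x\in S\cup T(\bY)$ and $x'\in S\cup T(\bY')$.
\end{claim}
\begin{proof}
Reduce $(y_1^*,\dots,y_d^*)$ to an element $(\pi_0,\gamma_0)\in\Z_q^2\times\Gamma$. By (3), the first coordinate of $\gamma_0$ is nonzero. So $\gamma_0=\gamma-\gamma'$ for at least $t$ pairs $(\gamma,\gamma')$ as in Lemma~\ref{l:design}, and these pairs have distinct first entries. It suffices to find, for each such pair, a representation in which $x$ has $\Gamma$-coordinate $\gamma$. Below, $(\xi_3,\dots,\xi_d)$ is the difference $\gamma-\gamma'$ computed in the integers. Note that $\eta q\le y_1^*,y_2^*\le(1-\eta)q$ by (2).

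First suppose that $\gamma,\gamma'\in E$. These elements are distinct, so $\pi_0\equiv\pi-\pi'$ for some $\pi\in\Lambda_\gamma$ and $\pi'\in\Lambda_{\gamma'}$. Claim~\ref{cl:digits}, with $(\xi_1,\xi_2)=\pi-\pi'$, gives a representation with $x,x'\in S$.

Next suppose that $\gamma\in F$ and $\gamma'\in E$. Apply Claim~\ref{cl:digits} with $(\xi_1,\xi_2)=(y_1^*-q,y_2^*-q)$ to obtain $\phi$ and $\phi'$. Then choose $\pi\in Y_{\gamma,\phi}$ and $\pi'\in\Lambda_{\gamma'}$ with $\pi-\pi'\equiv\pi_0$. Both coordinates of the integer vector $\pi-\pi'$ lie strictly between $-q$ and $\eta q$, so this vector equals $(\xi_1,\xi_2)$. We may take $x=\iota((\pi,\gamma),\phi)\in T(\bY)$ and $x'=\iota((\pi',\gamma'),\phi')\in S$.

Finally, suppose that $\gamma\in E$ and $\gamma'\in F$. Apply Claim~\ref{cl:digits} with $(\xi_1,\xi_2)=(y_1^*,y_2^*)$, and then choose $\pi\in\Lambda_\gamma$ and $\pi'\in Y'_{\gamma',\phi'}$ with $\pi-\pi'\equiv\pi_0$. Both coordinates of $\pi-\pi'$ now lie strictly between $-\eta q$ and $q$, so again $\pi-\pi'=(\xi_1,\xi_2)$. This gives a representation with $x\in S$ and $x'\in T(\bY')$.
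\end{proof}

\begin{claim}\label{cl:rest}
There is a set $C\subset\Z_n$ with $|C|=O(\eps\sqrt n)$ such that every element of $\Z_n$ either lies in $C-C$ or is congruent to $\hat y$ for some good $y$.
\end{claim}
\begin{proof}
Let $W$ be the set of elements of $[0,P)$ that are not good. Put $Q=P/L$, and let $W'=[0,\Delta)+Q\cdot[0,L+1)$. Consider $x\in[0,n)$ outside $W\cup(W+\Delta)\cup W'$. Since $x\notin W'$, both $x$ and $x-\Delta$ lie in $[0,P)$, and they have the same top digit $z_d=\lfloor x/Q\rfloor$. Both are good. If $\kappa(z_d)=0$, then $y=x$ has $\hat y=x$. If $\kappa(z_d)=1$, then $y=x-\Delta$ has $\hat y=x-n$.

It remains to cover $W$, $W+\Delta$ and $W'$. If $Z$ is the set of breaks, then the integers for which $z_i$ is a break form the block
\[N_iP_{i-1}\cdot Z+[0,N_iP_{i-1})+P_i\cdot[0,P/P_i),\]
which has volume at most $\beta P\le\eps^2n/d^2$. Similarly, the integers for which $y_i$ lies in a given interval of $u$ values form a block of volume $uP/N_i$ whose base is a single point. So the integers violating (2) or (3) are covered by six blocks, each of volume at most $2\eps^2n$. The set $W+\Delta$ is covered by translates of these $d+6$ blocks, and $W'$ is empty or a block of volume $o(n)$. All the bases have at most $L$ elements. Apply Lemma~\ref{l:patch} to each block and take the union. Its size is at most
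\[2\left(d\cdot\frac{4\eps\sqrt n}d+6\cdot4\eps\sqrt{2n}\right)+o(\sqrt n)=O(\eps\sqrt n).\qedhere\]
\end{proof}

Let $\X$ consist of the sets
\[X(\bY)=S\cup T(\bY)\cup(C+[0,t))\subset\Z_n.\]
Every element of $C-C$ is a difference of two elements of $C+[0,t)$ in at least $t$ ways. Reduction modulo $n$ is injective on $[0,P)$, so Claims~\ref{cl:good} and~\ref{cl:rest} give $|X\cap(X'+x)|\ge t$ for all $X,X'\in\X$ and $x\in\Z_n$. Since $\sqrt P=q\sqrt{|\Gamma|}\,L^{d/2}$, we have
\[|X(\bY)|\le\bigl(|E|+(1+\eps)|F|\bigr)q|B|^d+t|C|\le(a+b+O(\eps))\sqrt n,\]
and $a+b=c$.

Lastly, we count. The logarithm of the number of arrays is
\[|F||B|^d\log|\Y|\ge(1-\eps)b\sqrt P\log q=\left(\frac{(1-\eps)b}2-o(1)\right)\sqrt n\log n.\]
The subset $T(\bY)$ of $X(\bY)$ determines $\bY$, so each $X\in\X$ arises from at most $2^{|X|}=e^{O(\sqrt n)}$ arrays. This gives the required bound on $|\X|$.
\end{proof}

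When $k$ is much larger than $\sqrt n$, the kernel--kernel differences are negligible, and an interval will serve as the kernel. The following construction is a variant of the one based on runs in~\cite{EKN}, in which the free points are required to deal with only half of the circle.

\begin{lemma}\label{l:interval}
Fix $t\in\N$. If $k/\sqrt n\to\infty$ and $k=o(\sqrt{n\log n})$, then
\[s_t(n,k)\ge n^{-(1/2+o(1))w}\binom nk.\]
\end{lemma}
\begin{proof}
Fix a small $\eta>0$. Put $h=\lceil n/(2(1-\eta)k)\rceil$, $g=\lceil\eta h\rceil$ and $\ell=th+g$, and let $I_j=[jh,jh+g)$ and $J=\lceil n/(2h)\rceil+t-1$. Then $J-t\le(1-\eta)k$ and $\ell=o(k)$. Consider the $k$-element subsets of $\Z_n$ that consist of the interval $[0,\ell)$, one point from each $I_j$ with $t<j\le J$, and $k'=k-\ell-(J-t)$ points from $[2n/3,n)$.

Each such set meets all of $I_0,\dots,I_J$. For $0\le x\le n/2$, the interval $[x,x+\ell)$ contains $t$ of these intervals. Hence any two of our sets $X$ and $X'$ satisfy $|X\cap(X'+x)|\ge t$ for such $x$, and by symmetry for all $x\in\Z_n$. The translates of our sets therefore form a symmetric $t$-intersecting family, of size at least
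\[g^{J-t}\binom{\lfloor n/4\rfloor}{k'}\ge\left(\frac{\eta n}{5k}\right)^{k-\ell}\ge\left(\frac kn\right)^\ell\left(\frac\eta{5e}\right)^k\binom nk.\]
Here $w=(1+o(1))tn/(2k)$, so $\ell=(1+O(\eta))w$ and $k=o(w\log n)$. Since $\log(n/k)=(1/2+o(1))\log n$ and $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:window}]
The upper bound in Theorem~\ref{thm:main}, for regular families and hence for symmetric ones, follows from Theorem~\ref{thm:upper}. For the lower bound, we may pass to a subsequence along which $k/\sqrt n$ tends to a limit $c\in(\sqrt t,\infty]$. Lemma~\ref{l:interval} deals with $c=\infty$.

If $c$ is finite, apply Theorem~\ref{thm:lower} with some $c'\in(\sqrt t,c)$ in place of $c$, and with an error parameter smaller than $c-c'$. Enlarge each member of $\X$ to a $k$-element set, and take all the translates of these sets. The resulting family is symmetric and $t$-intersecting, and it has at least $2^{-k}|\X|$ members. Letting $c'$ tend to $c$, we obtain
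\[\log s_t(n,k)\ge\left(\frac{\sqrt{c^2-t}}2-o(1)\right)\sqrt n\log n.\]
Since $\log\binom nk=(c/2+o(1))\sqrt n\log n$ and $w=(c-\sqrt{c^2-t}+o(1))\sqrt n$, this is the lower bound in Theorem~\ref{thm:main}. The same two estimates, with $t=1$, turn Theorem~\ref{thm:main} into Theorem~\ref{thm:window}.
\end{proof}

\section{Conclusion}\label{s:conc}

Theorem~\ref{thm:window} gives only the leading term of $\log s(n,k)$. For $k$ of order $\sqrt n$, Theorem~\ref{thm:upper} has an error of $O(\sqrt n\log\log n)$ in the logarithm, whereas we have proved no rate of convergence for the lower bound. It would be interesting to know the order of the second term, and whether it distinguishes symmetric families from regular ones. The restriction $k=o(\sqrt{n\log n})$ in Theorem~\ref{thm:main} comes from the factor $e^{-O(k)}$ in the proof of Lemma~\ref{l:interval}. We do not expect the formula to hold beyond this point.

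Our method says nothing about the question, also discussed in~\cite{EKN}, of whether every $\Z_n$ contains a Sidon set of size $(1-o(1))\sqrt n$. The sets constructed here repeat some differences very many times.

Finally, there is a natural analogue of the threshold problem for families in which any $r$ members have a common point. Averaging shows that a nonempty symmetric family of this kind has $k\ge n^{1-1/r}$, and the hyperplanes of an $r$-dimensional projective space attain this bound asymptotically for special values of $n$.

\begin{question}
For fixed $r\ge3$, does every $\Z_n$ contain a set of size $(1+o(1))n^{1-1/r}$, any $r$ translates of which have a common point?
\end{question}

The obstacle to adapting our argument is Lemma~\ref{l:patch}: we do not know how to deal cheaply with the exceptional $r$-tuples of translates.

\end{document}
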